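\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{eg}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tconv}{\operatorname{tconv}}
\numberwithin{equation}{section}

\begin{document}
\title{Finding Integer Points in Tropical Polytopes is Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an integer point of a tropical polytope can be found, or shown not to exist, in deterministic polynomial time in variable dimension. This solves the integer image problem of Butkovi\v{c} and MacCaig. More generally, the least integer point of a tropically convex set in a box can be computed in polynomial time from an oracle naming the violated coordinates. We deduce polynomial time algorithms for mixed-integer feasibility of tropical polyhedra and Metzler spectrahedra, and for classical mixed-integer programs with a row diagonally dominant Horn matrix and a nonnegative objective. Our proofs reduce these problems to the fixed point problem for sup-norm contractions, recently shown to be solvable in polynomial time. When the variables are taken from two lattices which are not nested, tropical feasibility becomes NP-complete.
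\end{abstract}
\maketitle

\section{Introduction}

Tropically convex sets \cite{CGQ04,DS04} describe the feasible schedules of synchronised production systems \cite{But17} and the potentials which certify that a mean payoff game is winning \cite{AGG12}. In scheduling, some events can only occur at integer times. One then needs an integer point of a tropical polytope whose data are not integer.

For classical polytopes in variable dimension, finding an integer point is NP-hard \cite{GJ79}, while the volume can be approximated in randomised polynomial time \cite{DFK91}. Gaubert and MacCaig \cite{GM17} proved that for tropical polytopes the volume and the number of integer points are NP-hard to approximate, even within exponential factors. They left open the problem that had motivated their work, namely the complexity of deciding whether a tropical polytope has any integer point.

This is the \emph{integer image problem}. Butkovi\v{c} and MacCaig \cite{BM13} gave a pseudopolynomial algorithm for it. Special cases and related problems were treated in \cite{BM13,Mac17,But17}. Butkovi\v{c} \cite{But17} records the general problem as open, together with that of finding an integer eigenvector of a tropical matrix.

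We show that for integer feasibility the comparison with classical convexity is reversed.

\begin{thm}\label{thm:IIP}
There is a deterministic polynomial time algorithm which, given $A\in\Q^{m\times n}$, finds an integer point of the tropical polytope $\tconv(A)$ or reports that there is none. All its integer points, normalised by $x_1=0$, can be listed with polynomial delay.
\end{thm}

The reason is tropical convexity, and no polyhedral structure is needed. Write $e=(1,\dots,1)^T$, and call a map $f$ \emph{subtopical} if
\begin{equation}\label{eq:subtopical}
x\leq y+te,\quad t\geq 0\qquad\Longrightarrow\qquad f(x)\leq f(y)+te .
\end{equation}
For a map defined on $\Z^m$ we require this only for integer $t$. Every nonempty closed tropical cone has the form $\{x: x\geq f(x)\}$ for such a map. Our general result is the following.

\begin{thm}\label{thm:oracle}
Let $f:\Z^m\to(\R\cup\{-\infty\})^m$ be subtopical, and suppose that an oracle returns the set $\{i: x_i<f_i(x)\}$ for any $x\in\Z^m$. Given $\ell,u\in\Z^m$, one can compute the least element of
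$$\{x\in\Z^m:\ \ell\leq x\leq u,\ x\geq f(x)\},$$
or report that this set is empty, in deterministic oracle time polynomial in $m$ and in the bit size of $\ell$ and $u$.
\end{thm}

We apply this to explicit systems with both real and integer variables. A \emph{dominant system} is a finite list of inequalities, or rows, with rational data, of the form
\begin{equation}\label{eq:dominant}
x_{h(r)}\geq\min_{k\in K_r}\,(c_k+p_k\cdot x),\qquad\text{where } p_k\geq 0 \text{ and } p_k\cdot e\leq 1 .
\end{equation}
Here each $K_r$ is finite and nonempty, and $h(r)$ is called the \emph{head} of row $r$. Tropical linear inequalities are of this kind, with unit vectors $p_k$. So are the inequalities defining tropical Metzler spectrahedra \cite{AGS20}.

\begin{thm}\label{thm:mixed}
Given a dominant system in $m$ variables and a set $I\subseteq\{1,\dots,m\}$, one can decide in deterministic polynomial time whether it has a solution with $x_i\in\Z$ for all $i\in I$. Given also $\ell\in\Q^m$, one can compute exactly the least such solution with $x\geq\ell$, or report that there is none, in deterministic polynomial time.
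\end{thm}

When each $K_r$ has one element, this is a statement about classical integer programming.

\begin{cor}\label{cor:classical}
Let $M$ be a rational matrix in which each row has at most one positive entry, and each row with a positive entry has nonnegative sum. For rational $b$, $\ell$ and $c\geq 0$, the program
$$\min\{c\cdot x:\ Mx\geq b,\ x\geq\ell,\ x_i\in\Z \text{ for } i\in I\}$$
can be solved in deterministic polynomial time.
\end{cor}

The dimension, the subdeterminants of $M$ and the number of nonzero entries per row are all unrestricted. Systems with at most one positive entry per row are known as Horn systems. In a box, their least integer solution can be found in pseudopolynomial time by repeated rounding, see \cite{Cha84,HN94}. Some further hypothesis is necessary for a polynomial bound, since Lagarias \cite{Lag85} proved that their integer feasibility is NP-complete even with two variables per row. For the narrower class of mixed-integer dual network problems, a strongly polynomial algorithm was recently given by Zambelli \cite{Zam26}.

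Our last main result shows that the choice of lattices matters.

\begin{thm}\label{thm:twolattices}
Consider the feasibility of a dominant system in which each variable is required to lie either in $\Z$ or in $\lambda\Z$, where $\lambda>0$ is part of the input. This problem is in P if $\lambda$ is an integer. It is NP-complete if $\lambda$ is rational, even for tropical linear inequalities.
\end{thm}

The algorithms rest on one deep result which is not ours. OpenAI \cite{Ope26} recently solved mean payoff games in strongly polynomial time, and Fearnley \cite{Fea26} showed how their search procedure approximates the fixed point of any sup-norm contraction in polynomial time; see also \cite{Com26}. Those results concern real solutions. Our contribution is the passage to exact integer and mixed-integer solutions, which is elementary. Some result of that strength is unavoidable, since any algorithm for the integer image problem also solves mean payoff games (Proposition~\ref{prop:volume}).

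One cannot simply round a real solution, as the least integer solution may be exponentially far from the least real one (Example~\ref{eg:gap}). Nor can one apply the fixed point algorithm to $\lceil f\rceil$, which is discontinuous on $\R^m$. Instead, we consider the map on $\Z^m$ which adds one to each violated coordinate, and interpolate it along the direction $e$. The interpolated map is nonexpansive. Its displacement at a real point records how often each coordinate is violated at a random rounding of that point. Thus a small displacement yields an exact integer solution.

Section~\ref{sec:prelim} collects the background. We construct the interpolated map in Section~\ref{sec:interp} and prove Theorem~\ref{thm:oracle} in Section~\ref{sec:least}. Section~\ref{sec:vertices} proves Theorem~\ref{thm:IIP} and characterises the tropical polytopes without integer points. Section~\ref{sec:ineq} proves Theorem~\ref{thm:mixed} and its corollaries, and Section~\ref{sec:hard} proves Theorem~\ref{thm:twolattices}. Some questions are raised in Section~\ref{sec:conc}.

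\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Tropical polytopes}
We use the min-plus operations $a\oplus b=\min(a,b)$ and $a\odot b=a+b$, extended to matrices as usual. Inequalities, minima and roundings of vectors are taken entrywise, $p\cdot x$ is the usual scalar product, and $\|\cdot\|$ is the sup-norm. Numbers are encoded in binary.

A \emph{tropical cone} is a subset of $\R^m$ which is stable under minima and under translation by real multiples of $e$. The \emph{tropical polytope} generated by the columns $A_j$ of $A\in\R^{m\times n}$ is the cone
$$\tconv(A)=\{A\odot\mu:\mu\in\R^n\}.$$
Its volume and its number of integer points are those of its section by $x_1=0$.

The following description is standard \cite{CGQ04,DS04}.

\begin{prop}\label{prop:projector}
Define $f^A:\R^m\to\R^m$ by
\begin{equation}\label{eq:projector}
f^A_i(x)=\min_{j}\max_{k}\,(x_k+a_{ij}-a_{kj}).
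\end{equation}
Then $\tconv(A)=\{x: x\geq f^A(x)\}$.
\end{prop}
\begin{proof}
The number $\nu_j=\max_k(x_k-a_{kj})$ is the least scalar with $\nu_j\odot A_j\geq x$, and $f^A(x)=A\odot\nu$. So $f^A(x)$ belongs to $\tconv(A)$ and $f^A(x)\geq x$. This gives one inclusion. If $x=A\odot\mu$, then $\mu\geq\nu$ and hence $x\geq f^A(x)$.
\end{proof}

\subsection{Subtopical maps}
Condition \eqref{eq:subtopical} says that $f$ preserves the order and that $f(x+te)\leq f(x)+te$ for $t\geq0$. It is preserved by minima, maxima and composition. It holds for $f^A$ and for the right-hand sides of \eqref{eq:dominant}. If $C$ is a nonempty closed tropical cone, it also holds for the map sending $x$ to the least element of $C$ above $x$.

We say that index $i$ is \emph{violated} at $x$ if $x_i<f_i(x)$, and that $x$ is a \emph{solution} if no index is violated. As $f$ preserves the order, the minimum of two solutions is a solution. A nonempty closed set which is bounded below and stable under minima has a least element, namely the point minimising $e\cdot x$. This gives the existence of all the least solutions considered below.

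Taking $t=\|x-y\|$ in \eqref{eq:subtopical} shows that a subtopical map $\R^m\to\R^m$ is nonexpansive in the sup-norm, as in \cite{CT80}.

\subsection{Two results from the literature}

\begin{thm}[{\cite{Ope26}, \cite[Theorem 4.1]{Fea26}}]\label{thm:contraction}
Let $0<\gamma,\varepsilon<1$, and let $T:[0,1]^m\to[0,1]^m$ satisfy $\|T(z)-T(z')\|\leq(1-\gamma)\|z-z'\|$ for all $z,z'$. Given an oracle evaluating $T$, a deterministic algorithm finds a rational point $z\in[0,1]^m$ with $\|T(z)-z\|\leq\varepsilon$. Its number of queries and its running time are polynomial in $m$, $\log(1/\gamma)$ and $\log(1/\varepsilon)$.
\end{thm}

\begin{thm}[{see \cite[Section 4.8]{CCZ14}}]\label{thm:small}
If a rational system of linear inequalities in real and integer variables is feasible, then it has a solution whose bit size is bounded by a fixed polynomial in the bit size of the system.
\end{thm}

\section{Interpolating the rounding map}\label{sec:interp}

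In this section $f$ is as in Theorem~\ref{thm:oracle}. For $x\in\Z^m$, let $v(x)\in\{0,1\}^m$ be the indicator vector of the indices violated at $x$, and let $g(x)=x+v(x)$.

\begin{prop}\label{prop:g}
The map $g$ preserves the order, and $v(x+e)\leq v(x)$ for all $x\in\Z^m$.
\end{prop}
\begin{proof}
Let $x\leq y$. If $x_i<y_i$, then $g_i(x)\leq x_i+1\leq y_i\leq g_i(y)$. If $x_i=y_i$ and $v_i(x)=1$, then $y_i<f_i(x)\leq f_i(y)$, so $v_i(y)=1$. Hence $g(x)\leq g(y)$. If $v_i(x+e)=1$, then $x_i+1<f_i(x+e)\leq f_i(x)+1$, so $v_i(x)=1$.
\end{proof}

Iterating $g$ gives a pseudopolynomial algorithm of the kind mentioned in the introduction. It is slow even when started from the least real solution.

\begin{eg}\label{eg:gap}
Let $K\geq2$ be even, and consider the dominant system
$$x_1\geq x_2+\tfrac12,\qquad x_2\geq\left(1-\tfrac1K\right)x_1-\tfrac12,\qquad x\geq0 .$$
Its least real solution is $(\frac12,0)$. For integers the first row means $x_1\geq x_2+1$, and the second then forces $x_2\geq\frac K2-1$. So the least integer solution is $(\frac K2,\frac K2-1)$.
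\end{eg}

We extend $v$ and $g$ to real vectors by the formula of the Lov\'asz extension \cite{Lov83}.

\begin{definition}[Interpolated map]
For $z\in\R^m$, let
$$\hat v(z)=\int_0^1v(\lfloor z+se\rfloor)\,ds,\qquad \hat g(z)=\int_0^1g(\lfloor z+se\rfloor)\,ds .$$
\end{definition}

\begin{prop}\label{prop:interp}
The following hold.
\begin{enumerate}
\item We have $\hat g(z)=z+\hat v(z)$, and $\hat g$ agrees with $g$ on $\Z^m$.
\item The map $\hat g$ is subtopical, and hence nonexpansive.
\item For rational $z$, the vector $\hat g(z)$ can be computed exactly in polynomial time with at most $m+1$ oracle calls.
\item The set of $s\in[0,1)$ such that $\lfloor z+se\rfloor$ is not a solution has measure at most $e\cdot\hat v(z)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $\int_0^1\lfloor a+s\rfloor\,ds=a$ for every real $a$. Also $\lfloor x+se\rfloor=x$ when $x\in\Z^m$ and $0\leq s<1$.

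(2) The map $\hat g$ is an average of order preserving maps. For $0\leq t\leq1$, Proposition~\ref{prop:g} gives
$$\hat v(z+te)=\int_t^1v(\lfloor z+se\rfloor)\,ds+\int_0^tv(\lfloor z+se\rfloor+e)\,ds\leq\hat v(z).$$
By repetition this inequality holds for all $t\geq0$. So $\hat g(z+te)\leq\hat g(z)+te$ by (1).

(3) Each coordinate of $\lfloor z+se\rfloor$ jumps at most once as $s$ runs over $[0,1)$. The integrand is therefore constant on each of at most $m+1$ intervals, found by sorting the fractional parts of $z$.

(4) At each such $s$ we have $e\cdot v(\lfloor z+se\rfloor)\geq1$.
\end{proof}

\section{Finding the least integer point}\label{sec:least}

We now prove Theorem~\ref{thm:oracle}. After an integer translation we may assume that $\ell=0$. We may also assume that $u\geq0$, since otherwise the box is empty. Put
$$R=1+\max_iu_i,\qquad\gamma=\frac1{16mR},\qquad T(z)=\min\big((1-\gamma)\hat g(z),\,Re\big).$$
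As $\hat g(z)\geq z$, the map $T$ sends $[0,R]^m$ to itself. By Proposition~\ref{prop:interp} it preserves the order and is a contraction with factor $1-\gamma$. The discount, familiar from the theory of games, also serves to select the least solution.

\begin{prop}\label{prop:round}
Suppose that there is an integer solution between $0$ and $u$, and let $x^*$ be the least one. Let $z\in[0,R]^m$ satisfy $\|T(z)-z\|\leq\gamma^2$. Then the set
$$X(z)=\{\lfloor z+se\rfloor:\ 0\leq s\leq\tfrac12\}$$
contains exactly one solution, which is $x^*$.
\end{prop}
\begin{proof}
Let $z^*$ be the fixed point of $T$. From $\|z-z^*\|\leq\gamma^2+(1-\gamma)\|z-z^*\|$ we get $\|z-z^*\|\leq\gamma$.

Since $\hat g(x^*)=x^*\geq0$, we have $T(x^*)\leq x^*$. So the iterates of $T$ from $x^*$ decrease to $z^*$, and
$$z^*\leq x^*\leq(R-1)e .$$
In particular the bound $Re$ is not attained in any coordinate of $T(z^*)$. Hence $z^*=(1-\gamma)(z^*+\hat v(z^*))$, which gives
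$$\hat v(z^*)=\frac{\gamma}{1-\gamma}\,z^*\leq2\gamma Re .$$
The map $\hat v=\hat g-\mathrm{id}$ is $2$-Lipschitz, so
$$e\cdot\hat v(z)\leq m(2\gamma R+2\gamma)\leq4m\gamma R=\tfrac14 .$$
By Proposition~\ref{prop:interp}(4), some $s\in[0,\frac12]$ makes $\lfloor z+se\rfloor$ a solution.

Finally, for $0\leq s\leq\frac12$ we have $0\leq z_i+s\leq x_i^*+\gamma+\frac12<x^*_i+1$. So every $x\in X(z)$ satisfies $0\leq x\leq x^*$. If $x$ is a solution, then $x=x^*$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Apply Theorem~\ref{thm:contraction} to the map $z\mapsto T(Rz)/R$ with $\varepsilon=\gamma^2/R$. Its queries are answered by Proposition~\ref{prop:interp}(3). After rescaling, we obtain $z\in[0,R]^m$ with $\|T(z)-z\|\leq\gamma^2$, in time polynomial in $m$ and $\log R$.

Now test the at most $m+1$ points of $X(z)$. If one of them is a solution lying below $u$, return it. Otherwise report that the set is empty. Both answers are correct by Proposition~\ref{prop:round}.
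\end{proof}

\begin{cor}\label{cor:enum}
In the setting of Theorem~\ref{thm:oracle}, the integer solutions between $\ell$ and $u$ can be listed in lexicographic order with polynomial delay.
\end{cor}
\begin{proof}
The least solution in a box is also its lexicographically first solution. Suppose that $x$ has just been listed. For $k=m,m-1,\dots,1$, apply Theorem~\ref{thm:oracle} to the part of the box where $y_j=x_j$ for $j<k$ and $y_k\geq x_k+1$. The first successful call returns the successor of $x$. If all calls fail, then $x$ was the last solution.
\end{proof}

\section{Tropical polytopes described by vertices}\label{sec:vertices}

\subsection{The integer image problem}

\begin{problem} Integer Image

Input: $A\in\Q^{m\times n}$.

Question: Is $\tconv(A)\cap\Z^m$ nonempty?
\end{problem}

\begin{proof}[Proof of Theorem~\ref{thm:IIP}]
An integer point can be translated along $e$ so that $x_1=0$. Every $x\in\tconv(A)$ with $x_1=0$ satisfies
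$$\min_j(a_{ij}-a_{1j})\leq x_i\leq\max_j(a_{ij}-a_{1j}),$$
because a bound on $x_i-x_1$ defines a tropical cone. Round these bounds inwards to obtain $\ell$ and $u$. Then apply Theorem~\ref{thm:oracle} and Corollary~\ref{cor:enum} to the map $f^A$, which is evaluated by \eqref{eq:projector}.
\end{proof}

Thus the integer points can be counted exactly in time polynomial in their number and the size of $A$, although approximating their number is NP-hard \cite{GM17}.

\subsection{The relation with volume and mean payoff games}

Deciding whether a tropical polytope has zero volume is as hard as solving a mean payoff game. This is shown in \cite[Section 2.2]{GM17}, using \cite{AGG12,GP15}. The next result reduces the zero volume problem to Integer Image.

\begin{prop}\label{prop:volume}
Let $A\in\Z^{m\times n}$, let $\theta_i=(i-1)/m$, and let $A'$ have entries $ma_{ij}-\theta_i$. Then $\tconv(A)$ has positive volume if and only if $\tconv(A')$ contains an integer point.
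\end{prop}
\begin{proof}
Let $P=\tconv(A)$, so that $\tconv(A')=mP-\theta$. By \eqref{eq:projector}, whether a point $z$ lies in $P$, or in $mP$, depends only on which inequalities $z_i-z_k\geq c$ with $c\in\Z$ and $i\neq k$ it satisfies.

Suppose that $x\in\Z^m$ and $x+\theta\in mP$. None of these inequalities is tight at $x+\theta$. So $x+\theta$ is an interior point of $mP$, and $P$ has positive volume.

Conversely, if $P$ has positive volume, then it contains a point $z$ whose coordinates have distinct fractional parts. Let $\rho_i\in\{0,\dots,m-1\}$ be the rank of the fractional part of $z_i$ in increasing order, and put $x=m\lfloor z\rfloor+\rho$. The point $(x+\theta)/m$ has the same integer parts as $z$, and its fractional parts are in the same order. Hence it lies in $P$, and $x\in mP-\theta$.
\end{proof}

\begin{rmk}\label{rmk:strong}
For the decision problem there is also a direct reduction in the other direction. Let
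$$F_i(x)=\min_j\max_k\,(x_k+\lceil a_{ij}-a_{kj}\rceil).$$
On $\Z^m$ we have $F=\lceil f^A\rceil$, so the integer points of $\tconv(A)$ are the integer solutions of $x\geq F(x)$. If $x$ is a real solution of this inequality, then so is $\lfloor x\rfloor$. Now $F$ is the Shapley operator of a mean payoff game with integer weights, and a real solution exists exactly when all the values of this game are nonpositive \cite{AGG12}. These values can be computed in strongly polynomial time, see \cite{Ope26} and \cite[Theorem 1]{Com26}. So Integer Image is decided by $m^2n$ roundings followed by a strongly polynomial computation.
\end{rmk}

\subsection{Tropical polytopes without integer points}

The absence of integer points is always witnessed inside a single unit cube. The proof adapts the argument from chip-firing which orders vertices by their last firing, see \cite{BLS91,BN07}. It does not use Theorem~\ref{thm:contraction}.

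\begin{thm}\label{thm:certificate}
Let $A\in\R^{m\times n}$, and let $e_1,\dots,e_m$ be the unit vectors. The polytope $\tconv(A)$ has no integer point if and only if there are $x\in\Z^m$ and a permutation $\pi$ such that, for each $k$, the index $\pi(k)$ is violated for $f^A$ at
$$x^k=x+e_{\pi(1)}+\dots+e_{\pi(k-1)} .$$
\end{thm}
\begin{proof}
Suppose that $x$ and $\pi$ exist, and let $z\in\Z^m$. Put $t=\min_i(z_i-x_i)$, and let $k$ be least such that $i=\pi(k)$ attains this minimum. Then $z-te\geq x^k$, with equality in coordinate $i$. So
$$f^A_i(z)-t=f^A_i(z-te)\geq f_i^A(x^k)>x^k_i=z_i-t,$$
and $z\notin\tconv(A)$.

Conversely, suppose that there is no integer point. Starting from $0$, repeatedly add one to a violated coordinate, preferring coordinates which have not yet been increased. Every coordinate is eventually increased. Indeed, suppose that $i$ never is. Some other coordinate tends to infinity, so by \eqref{eq:projector} the index $i$ is violated from some time on. It is then chosen within $m$ steps, a contradiction.

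Stop at a point $y$ once all coordinates have been increased. Let $\pi$ list them in the order of their last increase, and put $x=y-e$. Just before the last increase of $\pi(k)$, the current point was at most $x^k$ and agreed with $x^k$ in coordinate $\pi(k)$. As $\pi(k)$ was violated there, it is violated at $x^k$.
\end{proof}

\begin{eg}
Let $\theta=(0,\frac13,\frac23)^T$ and $K>0$. The points $\theta+Ke_i$ generate a tripod with legs $\{\theta+te_i:0\leq t\leq K\}$, up to translation along $e$. The index $i$ is violated at $x$ whenever $x_i-\theta_i$ is the unique smallest entry of $x-\theta$. So the indices $3$, $2$, $1$ are violated at $(0,0,0)$, $(0,0,1)$, $(0,1,1)$ respectively. Hence the tripod has no integer point, however large $K$ is.
\end{eg}

\section{Tropically convex sets described by inequalities}\label{sec:ineq}

A \emph{domain} is a product $\Lambda=\Lambda_1\times\dots\times\Lambda_m$ in which each factor is $\R$ or a lattice $q\Z$, with $q$ a positive rational. It is \emph{nested of depth $d$} if at most $d$ distinct lattices occur and they are totally ordered by inclusion. We prove the following form of Theorem~\ref{thm:mixed}.

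\begin{thm}\label{thm:nested}
Fix $d\geq0$. Given a dominant system, a nested domain $\Lambda$ of depth $d$ and $\ell\in\Q^m$, one can compute the least solution $x\in\Lambda$ with $x\geq\ell$, or report that there is none, in deterministic polynomial time. Feasibility without the lower bound can also be decided in polynomial time.
\end{thm}

A \emph{policy} $\sigma$ selects one $k\in K_r$ in each row. Keeping only the selected terms gives a linear system, and the solutions of \eqref{eq:dominant} are the solutions of these systems as $\sigma$ varies. By Theorem~\ref{thm:small} we can therefore compute an integer $B$, of polynomial bit size, with the following property:
\begin{equation}\label{eq:small}
\text{if there is a solution in $\Lambda$, then there is one with }\|x\|\leq B .
\end{equation}
This holds for any domain, with or without the constraint $x\geq\ell$. In particular the last assertion of Theorem~\ref{thm:nested} follows from the first, on taking $\ell=-Be$.

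\subsection{Real variables}

The real case is closely related to stochastic games \cite{BMa18}. We need the exact least solution, and we derive it from Theorem~\ref{thm:oracle}.

\begin{prop}\label{prop:real}
Theorem~\ref{thm:nested} holds for $d=0$.
\end{prop}
\begin{proof}
Let $D$ be a common denominator of the data. Multiply by $D$ all the inequalities $x_{h(r)}-p_k\cdot x\geq c_k$, for $k\in K_r$, and $x_i\geq\ell_i$. This gives an integer system $Mx\geq b$. By Hadamard's inequality we can compute an integer $\Delta\geq1$, of polynomial bit size, which bounds the absolute values of all minors of $(M\ b)$.

A policy $\sigma$ selects a subsystem $M_\sigma x\geq b_\sigma$, which includes the lower bounds. If it is feasible, its least solution $x^\sigma$ is the unique minimiser of $e\cdot x$, and so is a vertex. By Cramer's rule, $\|x^\sigma\|\leq\Delta$ and the entries of $x^\sigma$ have a common denominator at most $\Delta$. The least solution $x^*$ of the whole system, if it exists, is one of the $x^\sigma$.

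Let $N=3m^2\Delta^3D$. Use Theorem~\ref{thm:oracle} to find the least $\xi\in\Z^m$ such that
\begin{equation}\label{eq:grid}
\lceil N\ell\rceil\leq\xi\leq N\Delta e,\qquad\xi_{h(r)}\geq\min_{k\in K_r}(Nc_k+p_k\cdot\xi)-1\quad\text{for all }r .
\end{equation}
If $x^*$ exists, then $\lceil Nx^*\rceil$ satisfies \eqref{eq:grid}, because $p_k\geq0$ and $p_k\cdot e\leq1$. So if there is no $\xi$, we report infeasibility. Otherwise let $\sigma$ attain the minima in \eqref{eq:grid}, and put $w=\xi/N$. Then
\begin{equation}\label{eq:near}
M_\sigma w\geq b_\sigma-\tfrac DN e .
\end{equation}
We claim that $x^\sigma$ exists and equals $x^*$. It can then be found by linear programming.

Suppose that $M_\sigma x\geq b_\sigma$ is infeasible. By Farkas' lemma and Cramer's rule, there is an integer vector $\mu\geq0$ with $\mu^TM_\sigma=0$ and $\mu\cdot b_\sigma\geq1$, having at most $m+1$ nonzero entries, each at most $\Delta$. Then \eqref{eq:near} gives $0\geq1-(m+1)\Delta D/N$, which is false. So $x^\sigma$ and $x^*$ exist, and $x^*\leq x^\sigma$.

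Let $\nu\geq0$ be a basic optimal solution of the dual of $\min\{e\cdot x: M_\sigma x\geq b_\sigma\}$. It satisfies $\nu^TM_\sigma=e^T$, and has at most $m$ nonzero entries, each at most $m\Delta$. Using \eqref{eq:near}, and then $\xi\leq\lceil Nx^*\rceil$, we obtain
$$e\cdot x^\sigma=\nu\cdot b_\sigma\leq e\cdot w+\frac{m^2\Delta D}N\leq e\cdot x^*+\frac{m+m^2\Delta D}{N}<e\cdot x^*+\frac1{\Delta^2}.$$
The number $e\cdot(x^\sigma-x^*)$ is a nonnegative rational with denominator at most $\Delta^2$. So it is zero, and $x^\sigma=x^*$.
\end{proof}

\subsection{Mixed-integer variables}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
We use induction on $d$, starting from Proposition~\ref{prop:real}. Let $q\Z$ be the smallest lattice occurring in $\Lambda$. Let $I$ be the set of indices with $\Lambda_i=q\Z$, and let $J$ be its complement. Write $x=(y,w)$ accordingly. The domain $\Lambda_J$ of $w$ is nested of depth $d-1$, and is stable under translation by $qe$.

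For $y\in q\Z^I$, let $W(y)$ be the set of $w\in\Lambda_J$ with $w\geq\ell_J$ such that $(y,w)$ satisfies all the rows whose head is in $J$. For fixed $y$ these rows form a dominant system in $w$. By induction, we can compute the least element $\phi(y)$ of $W(y)$, or find that $W(y)$ is empty, in polynomial time.

The right-hand sides of \eqref{eq:dominant} are subtopical. So, for any nonnegative multiple $t$ of $q$,
\begin{equation}\label{eq:shift}
w\in W(y),\quad y'\leq y+te\qquad\Longrightarrow\qquad w+te\in W(y').
\end{equation}
It follows that the sets $W(y)$ are either all empty or all nonempty. We test $W(0)$, and report infeasibility if it is empty. Otherwise $\phi$ is defined everywhere, and \eqref{eq:shift} shows that $y'\leq y+te$ implies $\phi(y')\leq\phi(y)+te$.

For $i\in I$ put
$$F_i(y)=\max_{r:\,h(r)=i}\ \min_{k\in K_r}\big(c_k+p_k\cdot(y,\phi(y))\big),$$
where an empty maximum is $-\infty$. The map $\xi\mapsto F(q\xi)/q$ is subtopical on $\Z^I$ and can be evaluated in polynomial time.

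If $y\geq\ell_I$ and $y\geq F(y)$, then $(y,\phi(y))$ is a solution above $\ell$. Conversely, if $(y,w)\in\Lambda$ is a solution above $\ell$, then $w\geq\phi(y)$, and so $y\geq F(y)$. Hence the least solution is $(y^*,\phi(y^*))$, where $y^*$ is the least $y\in q\Z^I$ with $y\geq\ell_I$ and $y\geq F(y)$. By \eqref{eq:small}, if $y^*$ exists then $y^*\leq Be$. So Theorem~\ref{thm:oracle} finds $y^*$ or shows that it does not exist.

The algorithm makes polynomially many calls at depth $d-1$, each of polynomial size. As $d$ is fixed, its running time is polynomial.
\end{proof}

Theorem~\ref{thm:mixed} is the case $d=1$, $q=1$.

\subsection{Consequences of these results}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
Dividing a row by its positive entry puts it in the form \eqref{eq:dominant}. Compute the least mixed-integer solution $x^*\geq\ell$ of these rows; if there is none, the program is infeasible. The other rows have no positive entry, so they remain satisfied when $x$ decreases. Hence the program is feasible if and only if $x^*$ satisfies them. In that case $x^*$ is optimal, since $c\geq0$.
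\end{proof}

\begin{cor}\label{cor:tropical}
For rational data, the following problems can be solved in polynomial time.
\begin{enumerate}
\item Finding a finite solution of $A\odot x\oplus c\leq A'\odot x\oplus c'$ in which prescribed coordinates are integer.
\item Finding such a point in a tropical Metzler spectrahedral cone.
\item Finding an integer eigenvector of a tropical matrix with finite entries.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Replace $c$ and $c'$ by $c\odot x_0$ and $c'\odot x_0$, where $x_0$ is a new integer variable. Any solution of the new system can be translated so that $x_0=0$. A homogeneous inequality $\min_k(a_k+x_k)\leq\min_j(a'_j+x_j)$ is equivalent to the rows $x_j\geq\min_k(a_k-a'_j+x_k)$, one for each finite $a'_j$. Infinite terms are omitted, and an empty minimum means infeasibility.

(2) After a change of sign, these cones are defined \cite{AGS20} by tropical linear inequalities and inequalities of the form
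$$\tfrac12\min_k(a_k+x_k)+\tfrac12\min_l(a'_l+x_l)\leq\min_j(a''_j+x_j).$$
Expanding the left side as a minimum over pairs $(k,l)$ gives rows of the form \eqref{eq:dominant}.

(3) The only eigenvalue $\rho$ is the minimum cycle mean, which is computable in polynomial time, see \cite{But17}. Apply (1) to $A\odot x=\rho\odot x$.
\end{proof}

Bodirsky and Mamino \cite{BMa18} studied tropically convex constraint satisfaction over $\Q$. Here is a counterpart over $\Z$.

\begin{cor}
Fix finitely many relations on $\Z$ which are definable in Presburger arithmetic and are stable under minima and under $x\mapsto x+e$. Satisfiability of a conjunction of such constraints can be decided in polynomial time.
\end{cor}
\begin{proof}
We may assume that each relation $S$ is nonempty. Let $f^S(x)$ be the least element of $S$ above $x$. It exists and is subtopical, by the two stability properties. Moreover $x\in S$ if and only if $x\geq f^S(x)$. The condition $x_i<f^S_i(x)$ is a fixed Presburger formula, so by quantifier elimination it can be tested in polynomial time.

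Given an instance, let $f_i$ be the maximum of the corresponding coordinates of the maps $f^S$, over all occurrences of the variable $x_i$. The satisfying assignments are the solutions of $x\geq f(x)$. Each $S$ is a fixed finite union of sets defined by linear inequalities and congruences. So Theorem~\ref{thm:small} provides a box of polynomial bit size which contains a solution if one exists. Now apply Theorem~\ref{thm:oracle}.
\end{proof}

\section{Hardness for two lattices}\label{sec:hard}

\begin{problem} Two Lattices

Input: A dominant system, a rational $\lambda>0$, and a choice of $\Z$ or $\lambda\Z$ for each variable.

Question: Does the system have a solution in the chosen lattices?
\end{problem}

For integer $\lambda$ the domain is nested of depth $2$, and Theorem~\ref{thm:nested} applies. For rational $\lambda$ the problem is in NP by \eqref{eq:small}. It remains to prove hardness. Diophantine approximation is also the source of hardness in \cite{Lag85}, where many numbers are approximated simultaneously. Here we use the successive convergents of a single number.

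\subsection{Encoding truth assignments by integers}

Fix $n\geq1$, and let $\alpha=[0;10,\dots,10]$ be the continued fraction with $n+3$ partial quotients equal to $10$. Let $r_k/q_k$ be its convergents, and put $\delta_k=|q_k\alpha-r_k|$. All these numbers have $O(n)$ bits. For $1\leq k\leq n$, the usual recurrences give
\begin{equation}\label{eq:cf}
q_{k+1}\geq10q_k,\qquad0<\delta_{k+1}\leq\delta_k/10 .
\end{equation}
We also use the classical best approximation property: for integers $a$ and $a'$,
\begin{equation}\label{eq:best}
0<|a|<q_{k+1}\quad\Longrightarrow\quad|a\alpha-a'|\geq\delta_k .
\end{equation}
To see this, write $(a,a')=\mu(q_k,r_k)+\nu(q_{k+1},r_{k+1})$ with $\mu,\nu\in\Z$. The hypothesis forces $\mu\neq0$ and $\mu\nu\leq0$, while $q_k\alpha-r_k$ and $q_{k+1}\alpha-r_{k+1}$ have opposite signs.

For $1\leq k\leq n$ and $b\in\{0,1\}$, define
\begin{align*}
D_k&=\{y\in\Z:\ \operatorname{dist}(y\alpha,\Z)\leq\delta_k/3\},\\
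S_{k,b}&=\{x\in\Z:\ |x-y-bq_k|\leq q_k/3\text{ for some }y\in D_k\}.
\end{align*}

\begin{prop}\label{prop:bits}
The following hold.
\begin{enumerate}
\item The sets $S_{k,0}$ and $S_{k,1}$ are disjoint.
\item For any $(b_1,\dots,b_n)\in\{0,1\}^n$, the integer $\sum_jb_jq_j$ lies in $S_{k,b_k}$ for every $k$.
\item Each $S_{k,b}$ is unbounded above.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A common element gives $y,y'\in D_k$ with $|y-y'-q_k|\leq2q_k/3$. Then $0<y-y'<q_{k+1}$, while $(y-y')\alpha$ is within $2\delta_k/3$ of an integer. This contradicts \eqref{eq:best}.

(2) Take $y=\sum_{j>k}b_jq_j$. By \eqref{eq:cf}, the distance from $y\alpha$ to $\Z$ is at most $\sum_{k<j\leq n}\delta_j\leq\delta_k/9$, so $y\in D_k$. The remainder $\sum_{j<k}b_jq_j$ lies between $0$ and $q_k/9$.

(3) The set $D_k$ contains all multiples of the denominator of $\alpha$, and $S_{k,b}$ contains $D_k+bq_k$.
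\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:twolattices}]
We reduce from 3-SAT. Take a formula in $n$ variables, and write $(k,b)$ for the literal stating that variable $k$ has value $b$. Let $\lambda=1/\alpha$. We use one variable $x\in\Z$ and, for each literal, variables $u_{k,b},y_{k,b}\in\Z$ and $w_{k,b}\in\lambda\Z$. For each literal we impose
\begin{equation}\label{eq:literal}
|y_{k,b}-w_{k,b}|\leq\lambda\delta_k/3,\qquad|u_{k,b}-y_{k,b}-bq_k|\leq q_k/3,\qquad u_{k,b}\geq x,
\end{equation}
and for each clause $C$ we impose
\begin{equation}\label{eq:clause}
x\geq\min_{(k,b)\in C}u_{k,b}.
\end{equation}
These are tropical linear inequalities of polynomial size. For a given $u_{k,b}$, the first two conditions in \eqref{eq:literal} can be met exactly when $u_{k,b}\in S_{k,b}$.

Suppose that $(b_1,\dots,b_n)$ satisfies the formula. Put $x=\sum_jb_jq_j$ and $u_{k,b_k}=x$, and let $u_{k,1-b_k}$ be any element of $S_{k,1-b_k}$ above $x$. By Proposition~\ref{prop:bits}(2) and (3), this extends to a solution of \eqref{eq:literal}. Every clause contains a literal $(k,b_k)$, so \eqref{eq:clause} holds too.

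Conversely, take a solution, and call the literal $(k,b)$ true if $u_{k,b}=x$. By Proposition~\ref{prop:bits}(1), no two opposite literals are true. By \eqref{eq:literal} and \eqref{eq:clause}, every clause contains a true literal. So the formula is satisfiable.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Our algorithms inherit the very large exponents currently known for Theorem~\ref{thm:contraction}, see \cite{Com26}, so we make no claim that they are practical. Remark~\ref{rmk:strong} removes the dependence on bit size for Integer Image, but not for general dominant systems.

\begin{question}
Can the programs of Corollary~\ref{cor:classical} be solved with a number of arithmetic operations and roundings which is polynomial in the size of $M$ and independent of $b$ and $\ell$?
\end{question}

The reduction of Section~\ref{sec:hard} uses one partial quotient of $\lambda$ for each Boolean variable.

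\begin{question}
Is Two Lattices in P for tropical linear inequalities when the continued fraction of $\lambda$ has bounded length?
\end{question}

Finally, we have not settled approximate counting for polytropes, the tropical polytopes which are also classically convex. Their integer points include the downsets of a poset as a special case. That case is equivalent, for approximation, to counting independent sets in bipartite graphs, for which Liu and Yin \cite{LY26} recently gave a subexponential algorithm.

\begin{question}
Is there a fully polynomial randomised approximation scheme for the number of integer points of a polytrope?
\end{question}

\begin{thebibliography}{CGQ04}

\bibitem[AGG12]{AGG12} M. Akian, S. Gaubert and A. Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{Internat. J. Algebra Comput.} 22, 2012.

\bibitem[AGS20]{AGS20} X. Allamigeon, S. Gaubert and M. Skomra. Tropical spectrahedra. \emph{Discrete Comput. Geom.} 63, 2020.

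\bibitem[BN07]{BN07} M. Baker and S. Norine. Riemann--Roch and Abel--Jacobi theory on a finite graph. \emph{Adv. Math.} 215, 2007.

\bibitem[BLS91]{BLS91} A. Bj\"orner, L. Lov\'asz and P. Shor. Chip-firing games on graphs. \emph{European J. Combin.} 12, 1991.

\bibitem[BMa18]{BMa18} M. Bodirsky and M. Mamino. Tropically convex constraint satisfaction. \emph{Theory Comput. Syst.} 62, 2018. arXiv:1506.04184.

\bibitem[But17]{But17} P. Butkovi\v{c}. On integer images of max-plus linear mappings. arXiv:1709.09022, 2017.

\bibitem[BM13]{BM13} P. Butkovi\v{c} and M. MacCaig. On integer eigenvectors and subeigenvectors in the max-plus algebra. \emph{Linear Algebra Appl.} 438, 2013.

\bibitem[Cha84]{Cha84} R. Chandrasekaran. Integer programming problems for which a simple rounding type algorithm works. In \emph{Progress in Combinatorial Optimization}, Academic Press, 1984.

\bibitem[CGQ04]{CGQ04} G. Cohen, S. Gaubert and J.-P. Quadrat. Duality and separation theorems in idempotent semimodules. \emph{Linear Algebra Appl.} 379, 2004.

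\bibitem[Com26]{Com26} C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

\bibitem[CCZ14]{CCZ14} M. Conforti, G. Cornu\'ejols and G. Zambelli. \emph{Integer Programming}. Springer, 2014.

\bibitem[CT80]{CT80} M. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78, 1980.

\bibitem[DS04]{DS04} M. Develin and B. Sturmfels. Tropical convexity. \emph{Doc. Math.} 9, 2004.

\bibitem[DFK91]{DFK91} M. Dyer, A. Frieze and R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM} 38, 1991.

\bibitem[Fea26]{Fea26} J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

\bibitem[GJ79]{GJ79} M. Garey and D. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem[GM17]{GM17} S. Gaubert and M. MacCaig. Approximating the volume of tropical polytopes is difficult. arXiv:1706.06467, 2017.

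\bibitem[GP15]{GP15} D. Grigoriev and V. Podolskii. Complexity of tropical and min-plus linear prevarieties. \emph{Comput. Complexity} 24, 2015. arXiv:1204.4578.

\bibitem[HN94]{HN94} D. Hochbaum and J. Naor. Simple and fast algorithms for linear and integer programs with two variables per inequality. \emph{SIAM J. Comput.} 23, 1994.

\bibitem[Lag85]{Lag85} J. Lagarias. The computational complexity of simultaneous Diophantine approximation problems. \emph{SIAM J. Comput.} 14, 1985.

\bibitem[LY26]{LY26} J. Liu and Y. Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem[Lov83]{Lov83} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, Springer, 1983.

\bibitem[Mac17]{Mac17} M. MacCaig. Exploring the complexity of the integer image problem in the max-algebra. \emph{Discrete Appl. Math.} 217, 2017.

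\bibitem[Ope26]{Ope26} OpenAI. Strongly polynomial linear programming. Preprint, 2026.

\bibitem[Zam26]{Zam26} G. Zambelli. Mixed-integer dual network problems are solvable in strongly polynomial time. arXiv:2611.14045, 2026.

\end{thebibliography}
\end{document}
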